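\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcounter{propcounter}
\newenvironment{proplist}{\stepcounter{propcounter}%
\begin{enumerate}[label={\bfseries\Alph{propcounter}\arabic*}]}{\end{enumerate}}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\La}{\Lambda}

\title{Ramsey--Dirac theory for sparse hypergraphs:\\ spanning hypertrees in expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Ramsey--Dirac theorem produces a spanning structure from a global assumption, the absence of large holes, and a local assumption on degrees. Han, Im, Kim and Yang proved such a theorem for bounded degree hypertrees in $n$-vertex $r$-uniform hypergraphs of minimum degree $\Omega(n^{r-1})$. We replace the degree assumption by vertex expansion, which allows the host to have polylogarithmic degree.

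Let $r\ge3$ and let $G$ have at most $Dn$ edges and no $r$-partite hole of size $m$. Suppose that every set $S$ of at most $m$ vertices has $C|S|$ edges that meet it in one vertex and are disjoint outside it. We prove that if $C\ge(\Delta\log n)^Ke^{K\sqrt{\log D}}$, where $K=K(r)$, then $G$ contains every spanning linear hyperforest of maximum degree at most $\Delta$. No regularity, codegree or edge distribution condition is imposed. As consequences we obtain a Ramsey--Dirac theorem valid at every density, which covers Steiner triple systems, and hypertree universality of jumbled hypergraphs under a condition within a polylogarithmic factor of the trivial barrier. These hosts may have no small absorbers. We find a large absorber by combining a greedy process, Fourier analysis and the minimax theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}

Dirac's theorem~\cite{Dirac} needs minimum degree $n/2$ because of graphs with two large vertex sets and no edges between them. Once such bipartite holes are forbidden, a much smaller degree is enough. McDiarmid and Yolov~\cite{MY} showed this for Hamilton cycles, and Han, Hu, Ping, Wang, Wang and Yang~\cite{HHPWWY} for bounded degree spanning trees.

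Han, Im, Kim and Yang~\cite{HIKY} named this subject Ramsey--Dirac theory and extended these results to $r$-uniform hypergraphs, or $r$-graphs. Let $e_G(X_1,\dots,X_r)$ count the tuples in $X_1\times\dots\times X_r$ that form an edge of $G$. The \emph{$r$-partite hole number} $\alpha^*(G)$ is the largest common size of sets $X_1,\dots,X_r$, not necessarily disjoint, with $e_G(X_1,\dots,X_r)=0$. A (linear) \emph{hypertree} is built from a single vertex by repeatedly adding an edge with exactly one old vertex, and a \emph{hyperforest} is a disjoint union of hypertrees. It is proved in~\cite{HIKY} that an $n$-vertex $r$-graph with minimum degree $\delta_1(G)=\Omega(n^{r-1})$ and $\alpha^*(G)=o(n)$ contains every bounded degree spanning hypertree, a perfect matching and a loose Hamilton cycle, subject to divisibility. This strengthened theorems on dense quasirandom hypergraphs~\cite{LM,LMM}. The hole condition is a very weak form of pseudorandomness; see also the recent work of Keevash and Michaeli~\cite{KM}.

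Hypergraphs with only $O(n)$ edges can have small hole number, so it is the degree assumption that confines this theorem to dense hosts. For graphs, the appropriate local assumption is known to be the expansion of small sets. Roughly speaking, a graph is a $C$-expander if it has no bipartite hole of size $n/2C$ and smaller sets expand by a factor $C$. Hefetz, Krivelevich and Szab\'o~\cite{HKS} proved that such graphs are Hamiltonian for $C$ about $\log n$, and Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov~\cite{DMMPS} for $C$ a large constant. Following Johannsen, Krivelevich and Samotij~\cite{JKS}, Han and Yang~\cite{HY} proved that $C=\Delta^{5\sqrt{\log n}}$ forces all spanning trees of maximum degree $\Delta$. For spectral expanders see Hyde, Morrison, M\"uyesser and Pavez-Sign\'e~\cite{HMMP}.

For $r\ge3$ the tools behind these results are missing. Hall's theorem and P\'osa rotations have no suitable analogue. The absorbing method~\cite{RRS} relies on small sets that can be matched in two ways. In a random $r$-graph of polylogarithmic degree, however, a first moment computation shows that no set of at most $n^{1-\eps}$ vertices has two perfect matchings. Even there, the existence of a perfect matching was a long-standing problem of Shamir, and its solutions~\cite{JKV,FKNP} use the randomness of the host.

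In this paper we prove a spanning tree theorem for hypergraph expanders. In a uniform hypergraph, a \emph{link} of a vertex set $S$ is a set $f$ disjoint from $S$ such that $f\cup\{v\}$ is an edge for some $v\in S$.

\begin{defn}
An $r$-graph $G$ is a \emph{$C$-expander} if the following hold for some positive integer $m_0$.
\begin{proplist}
\item\label{E1} $\alpha^*(G)<m_0$.
\item\label{E2} Every set $S$ of at most $m_0$ vertices has at least $C|S|$ pairwise disjoint links.
\end{proplist}
\end{defn}

We call an $n$-vertex $r$-graph \emph{$\Delta$-universal} if it contains every $n$-vertex hyperforest of maximum degree at most $\Delta$. This includes all such hypertrees, and a perfect matching if $r\mid n$.

\begin{theorem}\label{thm:main}
For every $r\ge3$ there is $K=K(r)$ such that the following holds for all $n\ge3$ and $\Delta,D\ge1$. Let $G$ be an $n$-vertex $r$-graph with at most $Dn$ edges. If $G$ is a $C$-expander with
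\[
C\ge(\Delta\log n)^{K}e^{K\sqrt{\log D}},
\]
then $G$ is $\Delta$-universal. If $(r-1)\mid n$, then $G$ also contains a loose Hamilton cycle.
\end{theorem}

Thus, for bounded $\Delta$, expansion $e^{O(\sqrt{\log n})}$ suffices in every $r$-graph, as in the theorem of Han and Yang for graphs. Polylogarithmic expansion suffices whenever $D\le\exp((\log\log n)^2)$, and expansion $n^{\eps}$ gives all hypertrees of maximum degree $n^{\Omega(\eps)}$. We do not know whether $C$ can be a constant depending only on $r$ and $\Delta$. In particular, Theorem~\ref{thm:main} does not contain the theorem of~\cite{HIKY}, which permits holes of small linear size.

\subsection{Minimum degree at every density}
Let $\Delta_2(G)$ be the largest number of edges through a pair of vertices.

\begin{cor}\label{cor:dirac}
For every $r\ge3$ there is $K'$ such that every non-empty $n$-vertex $r$-graph $G$ with
\[
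\delta_1(G)\ge\Delta^{K'}e^{K'\sqrt{\log n}}\,\alpha^*(G)\,\Delta_2(G)
\]
is $\Delta$-universal, and contains a loose Hamilton cycle if $(r-1)\mid n$.
\end{cor}
\begin{proof}
Let $m_0=\alpha^*(G)+1\le2\alpha^*(G)$ and let $C$ be the bound in Theorem~\ref{thm:main} for $D=n^{r-1}$. If $K'$ is large, then $\delta_1(G)>rCm_0\Delta_2(G)$. So every vertex has a link avoiding any given $rCm_0$ vertices, and \ref{E2} follows greedily.
\end{proof}

For $\Delta=n^{o(1)}$ this is best possible up to a factor $n^{o(1)}$. Indeed, take disjoint sets $A,B$ of sizes $rx$ and $x$, and delete from the complete $r$-graph all edges that meet $A$ and miss $B$. The result has $\delta_1=\Omega(xn^{r-2})$ and $\alpha^*=O(x)$, but no perfect matching.

For linear hosts the condition reads $\delta_1\ge n^{o(1)}\alpha^*$, which has the form of the McDiarmid--Yolov theorem. For example, a large Steiner triple system with no $3$-partite hole of size $n^{1-\eps}$ contains every spanning hypertree of maximum degree $n^{\Omega(\eps)}$. Almost spanning hypertrees exist in all large Steiner triple systems by a theorem of Im, Kim, Lee and Methuku~\cite{IKLM}.

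\subsection{Pseudorandom hypergraphs}
An $r$-graph is \emph{$(p,\beta)$-jumbled} if $\big|e_G(X_1,\dots,X_r)-p\prod_i|X_i|\big|\le\beta\prod_i|X_i|^{1/2}$ for all vertex sets $X_1,\dots,X_r$. Assuming $\delta_1=\Omega(pn^{r-1})$, H\`an, Han and Morris~\cite{HHM} found a perfect matching when $\beta=o(p^{r/2+1}n^{r/2})$ and a loose Hamilton cycle when $\beta=o(p^{(r+1)/2}n^{r/2})$. At $\beta=pn^{r/2}$ even the empty $r$-graph is jumbled. We come within a polylogarithmic factor of this barrier for all bounded degree hypertrees simultaneously.

\begin{cor}\label{cor:jumbled}
For every $r\ge3$ there is $K'$ such that the following holds for each $\eps>0$ and all large $n$. Let $G$ be an $n$-vertex $(p,\beta)$-jumbled $r$-graph with $p>0$, $\delta_1(G)\ge\eps pn^{r-1}$ and $\beta\le pn^{r/2}/\log^{K'}n$. Then $G$ is $(\log n)$-universal, and contains a loose Hamilton cycle if $(r-1)\mid n$.
\end{cor}
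\begin{proof}
Let $C=\lceil\log^{2K+1}n\rceil$, $m_0=\lceil n/C^2\rceil$ and $K'=(2K+2)r$, so that $\beta\le pn^{r/2}/(2C^r)$. Form $G'$ by keeping each edge independently with probability $\min\{1,C^{3r}/(pn^{r-1})\}$. By Markov's inequality, $e(G')\le C^{4r}n$ with high probability. A family of at least $xpn^{r-1}>0$ edges is lost entirely with probability at most $\exp(-xC^{3r})$.

Any $r$ sets of size $m_0$ are crossed by at least $pm_0^r/(2\,r!)$ edges of $G$. A union bound over at most $2^{rn}$ choices gives \ref{E1} for $G'$. Next let $S\subseteq X$ with $1\le|S|\le m_0$ and $|X|\le rC|S|$. Jumbledness gives $e_G(S,X,V(G),\dots,V(G))=o(pn^{r-1}|S|)$. Hence at least $\eps pn^{r-1}|S|/2$ edges consist of a vertex of $S$ and a link avoiding $X$. There are at most $n^{2rCs}$ pairs $(S,X)$ with $|S|=s$, so with high probability $G'$ keeps such an edge for every pair, and \ref{E2} follows greedily. Theorem~\ref{thm:main} applies to $G'$, as $e^{K\sqrt{\log(C^{4r})}}\le\log n$.
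\end{proof}

\section{Outline of the proof}\label{sec:outline}

A hyperforest $T$ has many leaf-edges or many long bare paths. We delete these and embed what is left. Completing the embedding then amounts to finding a perfect matching in an auxiliary hypergraph $H$, whose edges have size $O(\log n)$. There are three steps.
\begin{proplist}
\item\label{S1} Embed an almost spanning hyperforest while avoiding some random sets.
\item\label{S2} If leaf-edges were deleted, arrange that their points of attachment cover some other random sets.
\item\label{S3} Find a perfect matching in $H$.
\end{proplist}
The first two steps adapt known ideas. We use Krivelevich's dichotomy between leaves and bare paths~\cite{Kriv}, iterated in the spirit of~\cite{MPS,IKLM,HIKY}, and connecting and covering arguments modelled on those of Montgomery~\cite{M14,M19}. The purpose of \ref{S2} is the same as in~\cite{HY}.

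The new part is \ref{S3}. For a vertex set $A$, let $z(A)$ be the least number of vertices missed by a matching in $A$, where only vertices of a fixed small set $B$ may be missed. Adding a disjoint edge to $A$ cannot increase $\log(1+z(A))$, and this quantity is at most $\log n$. We take $A$ at random and add edges for as long as this noticeably lowers its expectation. When we stop, it is almost unaffected by the remaining edges. This use of monotonicity recalls the analysis of coarse thresholds~\cite{Friedgut}.

We then show that it is also almost unaffected by exchanging one typical vertex for another. Otherwise Fourier analysis gives random maps from the vertices to the circle, under which edges nearly sum to zero while many other tuples do not. Several such maps together reveal a hole. To make the Fourier transform available, we give each relevant vertex a list of private links and record by an integer how many of them lie in $A$.

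On the other hand, if $z(A)>0$, then adding a link of a missed vertex lowers $z$. By the previous paragraph a typical link does so too. But adding a typical link for every vertex of a typical edge leaves $z$ unchanged, which is a contradiction. So $A$ is likely to have a perfect matching. Finally, the minimax theorem allows us to match a set and its complement at the same time.

\section{Preliminary}\label{sec:prelim}
\subsection{Basics}
Logarithms are natural unless a base is shown, and implicit constants depend only on $r$. We write $a\ll b$ if $a$ is sufficiently small in terms of $b$. From now on $G$ is as in Theorem~\ref{thm:main}, with $1/K\ll1/K_0\ll1/r$. By \ref{E2} we have $n\ge Cm_0\ge(\log3)^K$, so $n$ is large in terms of $K_0$. Put
\[
\La=\big\lceil(\Delta\log n)^{K_0}e^{K_0\sqrt{\log D}}\big\rceil,\quad m=\lfloor n/\La^{23}\rfloor,\quad M=\La^2m,\quad t=2\lceil\log_2n\rceil,\quad \ell=4t+2.
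\]
Then $C\ge\La^{50r}$, $m\ge m_0$ and
\begin{equation}\label{eq:edges}
e(G)\le2D\La^{23}m\le m\exp\big((\log\La)^2/K_0\big).
\end{equation}
We use without comment that every quantity of order $O((\Delta\log n)^{20})$ is at most $\La^{1/10}$.

All paths are linear. In a \emph{$u$--$v$ path}, $u$ lies only in the first edge and $v$ only in the last. All other vertices are \emph{internal}, and the length is the number of edges.

A vertex set $Y$ of a uniform hypergraph $H$ is a \emph{reservoir} if it contains $\min\{|S|,M\}$ pairwise disjoint links of every $S\subseteq V(H)\setminus Y$.

\begin{lemma}\label{lem:serve}
Let $S$ be a set of at most $M$ vertices in an $R$-graph. Given $\lceil2R\log n\rceil$ disjoint reservoirs outside $S$, we can choose one link for each vertex of $S$ so that the links are pairwise disjoint and lie in these reservoirs.
\end{lemma}
\begin{proof}
Assign disjoint links in the first reservoir to as many vertices of $S$ as possible. Suppose that $a$ vertices receive a link and $b$ do not. The latter set has $b$ disjoint links in the reservoir, each of which meets an assigned link. Thus $b\le(R-1)a$, that is, $b\le(1-1/R)|S|$. Repeat with the other reservoirs.
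\end{proof}

\subsection{Random sets and paths}

\begin{lemma}\label{lem:blocks}
There are $\La^{17}$ disjoint subsets of $V(G)$, each of size between $2rM$ and $4rM$, with the following property. If $Y,Y'$ are two of them, possibly equal, then every set $S$ outside $Y\cup Y'$ has $2\min\{|S|,M\}$ disjoint links, each consisting of a vertex of $Y$ and $r-2$ vertices of $Y'$.
\end{lemma}
\begin{proof}
Independently for each vertex, put it in any given set with probability $3rM/n\ge\La^{-21}$, and in no set with the remaining probability. By Chernoff's bound the sizes are as stated with high probability. If $1\le|S|\le m_0$, fix at least $C|S|$ disjoint links of $S$. The number that have the required form is binomial with mean at least $\La|S|$, so it is below $2|S|$ with probability at most $e^{-\La|S|/8}$. Take a union bound over $S,Y,Y'$. If $|S|>m_0$, choose the links greedily by \ref{E1}; at least $2M$ vertices of each of $Y,Y'$ remain unused throughout.
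\end{proof}

We fix these sets and call them \emph{blocks}. Each block is a reservoir of $G$.

Given disjoint sets $Z_0,Z_1,\dots$, a vertex $a\in Z_0$ \emph{reaches} $v\in Z_j$ if there is an $a$--$v$ path of length $j$ whose $i$th edge has one vertex in $Z_{i-1}$ and $r-1$ vertices in $Z_i$.

\begin{lemma}\label{lem:fan}
Let $1\le s\le s'\le n$ and $t'\ge t$, and let $Z_0,\dots,Z_{t'}$ be disjoint. Suppose that, for each $j\ge1$, the set $Z_j$ contains $2|S|$ disjoint links of every $S\subseteq Z_{j-1}$ with $s\le|S|\le s'$. Then all but at most $s-1$ vertices of $Z_0$ reach at least $s'$ vertices of $Z_{t'}$.
\end{lemma}
\begin{proof}
Start with any $s$ vertices of $Z_0$. If a set of starting vertices together reaches $s$ vertices of $Z_j$, then it reaches $2s$ vertices of $Z_{j+1}$, so one of its two halves reaches $s$ of these. After $t/2$ steps a single starting vertex reaches $s$ vertices. In each later step the number it reaches doubles or is at least $s'$.
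\end{proof}

\begin{lemma}\label{lem:connect}
Let $Z$ be a union of $\lceil\log^5n\rceil$ blocks, let $x\le M$, and let $a_i,v_i,b_i$ $(i\in[x])$ be $3x$ distinct vertices outside $Z$. Then, for at least $x/2$ indices $i$, there are vertex-disjoint $a_i$--$b_i$ paths of length $\ell$ whose internal vertices are $v_i$ and vertices of $Z$.
\end{lemma}
\begin{proof}
Take a maximal such family of paths and suppose that it misses more than $x/2$ indices. Let $s=\lceil x/8\rceil$. The paths have at most $8r\ell s$ vertices. Divide the blocks into $4t+2$ groups of at least $\log^3n$ blocks, and remove these vertices from the union of each group. Each resulting set has at least $m$ vertices, and contains $2|S|$ disjoint links of any set $S$ outside its blocks with $s\le|S|\le M$.

Arrange $4t$ of the sets in four sequences of length $t$. Apply Lemma~\ref{lem:fan} with $s'=M$ to the $a_i$, the $v_i$, the $v_i$ again, and the $b_i$, using a different sequence each time. Since $4(s-1)<x/2$, some missed index $i$ succeeds in all four applications. By \ref{E1} there is an edge consisting of a vertex reached from $a_i$, a vertex reached from $v_i$, and $r-2$ vertices of one of the last two sets. This gives an $a_i$--$v_i$ path of length $2t+1$. The other sets give a $v_i$--$b_i$ path in the same way, contradicting maximality.
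\end{proof}

\subsection{Hypertrees}
A \emph{piece} of a hyperforest $T$ is one of the following. A \emph{leaf-edge} is an edge with $r-1$ designated vertices of degree one, which form its \emph{interior}. A \emph{bare path} is a $u$--$v$ path of length $\ell$ whose internal vertices, which form its interior, lie in no other edge. \emph{Deleting} a piece means deleting its edges and its interior. A set $Q\subseteq V(T)$ is \emph{scattered} if any two of its vertices in the same component are at distance at least $100\ell$.

\begin{lemma}\label{lem:pieces}
Let $T$ be a hyperforest with $e\ge1$ edges and let $Q$ be scattered. Then $T$ has at least $e/(40\ell\Delta(T))$ vertex-disjoint pieces of the same kind whose interiors avoid $Q$.
\end{lemma}
\begin{proof}
Root each component, at a vertex of $Q$ if possible. Each edge has a \emph{top} vertex nearest the root and $r-1$ \emph{lower} vertices. Its \emph{children} are the edges whose top is one of its lower vertices. Mark an edge if it has a lower vertex in $Q$. For each non-root vertex of $Q$, consider the first $50\ell$ edges on its path to the root. These edge sets are disjoint, so at most $e/(50\ell)$ edges are marked.

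If at least $e/(20\ell)$ edges are childless, then at least half of them are unmarked. Childless edges are leaf-edges and can share only their tops, so we are done.

Otherwise, fewer than $e/(20\ell)$ edges have two or more children. Discard these, the childless edges and the marked edges. The other edges split into maximal downward chains. The last edge of a chain has a discarded child, so there are at most $3e/(20\ell)$ chains. They therefore contain at least $e/(2\ell)$ edge-disjoint segments of $\ell+1$ edges. Dropping the first edge of a segment leaves a bare path, all of whose vertices are lower vertices of edges in the segment. These paths are vertex-disjoint and avoid $Q$.
\end{proof}

\subsection{Auxiliary hypergraphs}
A \emph{task family} $P$ is either a set of vertices of $G$ or a set of disjoint pairs of vertices of $G$. Put $k=r-1$ in the first case and $k=(r-1)\ell-1$ in the second, so $2\le k\le\log^2n$. Let $W\subseteq V(G)$ avoid all vertices involved in $P$. We call the elements of $P$ \emph{tasks} and those of $W$ \emph{points}. The $(k+1)$-graph $H(P,W)$ has vertex set $P\cup W$. Its edges are the sets $\{p\}\cup f$, where $p\in P$ and $f\subseteq W$ is a link of the vertex $p$, or the set of internal vertices of a path of length $\ell$ joining the pair $p$, respectively.

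A \emph{frame} is an $r$-partite $r$-graph $J$ with parts $J_1,\dots,J_r$ satisfying the following.
\begin{proplist}
\item\label{F1} $|J_i|\ge\La m$ for all $i$, and $e(J)\le m\exp((\log\La)^2/K_0)$.
\item\label{F2} Any $m$-subsets of $J_1,\dots,J_r$, one from each part, span an edge.
\end{proplist}

\begin{lemma}\label{lem:frame}
Let $H=H(P,W)$. Let $P'\subseteq P$ and let $W',W''\subseteq W$ be disjoint, all three of size at least $M$. Then there is a frame $J$ with $J_1=W''$, and there are sets $\lambda(v)$ of size at most $k+1$ for $v\in V(J)$, such that
\begin{proplist}
\item $\lambda(v)=\{v\}$ for $v\in J_1$, and $\lambda(v)\subseteq P'\cup W'$ otherwise;
\item for every edge $e$ of $J$, the sets $\lambda(v)$ with $v\in e$ partition an edge of $H$.
\end{proplist}
In particular, if $Y\subseteq V(H)$ contains $M$ tasks and $2M$ points, then $Y$ contains an edge of $H$, and every set of $M$ tasks or of $M$ points outside $Y$ has a link in $Y$.
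\end{lemma}
\begin{proof}
In both cases $J$ will consist of the edges of $G$ crossing disjoint sets $J_1,\dots,J_r$ of size at least $\La m$. It is then a frame by \ref{E1} and \eqref{eq:edges}. If the tasks are vertices, take $J_2=P'$, take $J_3,\dots,J_r$ inside $W'$, and let $\lambda(v)=\{v\}$ throughout.

Suppose that the tasks are pairs. Inside $W'$ choose disjoint sets of size $2r\La m$: a sequence of $2t$ sets, a sequence of $2t+1$ sets, and $J_4,\dots,J_r$. By \ref{E1}, each contains $2\La m$ disjoint links of any set of at least $m$ vertices outside it. By Lemma~\ref{lem:fan} with $s=m$ and $s'=\La m$, there is $p=(a,b)\in P'$ such that $a$ reaches a set $J_2$ of $\La m$ vertices at the end of the first sequence, and $b$ reaches such a set $J_3$ at the end of the second. For $v\in J_2$, let $\lambda(v)$ be the vertex set of a corresponding $a$--$v$ path, with $a$ replaced by $p$. For $v\in J_3$, let it be the vertex set of a corresponding $b$--$v$ path, with $b$ removed. Otherwise let $\lambda(v)=\{v\}$. An edge of $J$ joins two such paths into an $a$--$b$ path of length $\ell$.
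\end{proof}

\section{A proof of the main theorem}\label{sec:main}
The next three lemmas carry out \ref{S1}, \ref{S2} and \ref{S3}. The first two are proved in Section~\ref{sec:almost}, and the third in Sections~\ref{sec:matching} and~\ref{sec:fourier}.

\begin{lemma}\label{lem:forest}
Let $T$ be a hyperforest with $\Delta(T)\le(4r\Delta)^2$, let $Q\subseteq V(T)$ be scattered, and let $\varphi\colon Q\to V(G)$ be injective. Suppose that $\varphi(Q)$, a set $Z$ with $|Z|\ge|V(T)\setminus Q|+2M$, and $\La$ given blocks are pairwise disjoint. Then $\varphi$ extends to an embedding of $T$ into their union.
\end{lemma}

\begin{lemma}\label{lem:cover}
Let $T$ be a hyperforest with $\Delta(T)\le\Delta$ and let $Q\subseteq V(T)$ with $|Q|\ge\La^{19}M$. Suppose that a set $X$ with $|X|\le\La^{17}M$, a set $Z$ with $|Z|\ge|V(T)|+4M$, and $\La^2$ given blocks are pairwise disjoint. Then $T$ has an embedding $\varphi$ into their union with $X\subseteq\varphi(Q)$.
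\end{lemma}

\begin{lemma}\label{lem:matching}
Let $H=H(P,W)$ with $|P|\ge\La^{19}M$ and $|W|=k|P|$. If $H$ has $2\La^{16}$ disjoint reservoirs, each of size at most $\La M$, then $H$ has a perfect matching.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T$ be the hyperforest or loose cycle to be embedded. By grouping isolated vertices into new edges, we may assume that $e(T)\ge n/r-1$. Then $T$ has $\lceil n/\La\rceil$ vertex-disjoint pieces of the same kind. For a hyperforest this follows from Lemma~\ref{lem:pieces}, and a cycle clearly has this many bare paths. Deleting them leaves a hyperforest $T'$ on at most $n-2n/\La$ vertices. Let $Z$ be the set of vertices in no block. Then $|Z|\ge n-4r\La^{17}M\ge|V(T')|+4M$.

Given an embedding $\varphi$ of $T'$, let $P$ consist of the images of the vertices or pairs at which the deleted pieces were attached, and let $W=V(G)\setminus\varphi(V(T'))$. Then $|P|\ge\La^{19}M$ and $|W|=k|P|$, and a perfect matching in $H=H(P,W)$ extends $\varphi$ to $T$. By Lemma~\ref{lem:matching}, it remains to choose $\varphi$ so that $H$ has enough reservoirs.

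\medskip\noindent\textbf{Case 1: the pieces are leaf-edges.}
Choose $2\La^{16}$ disjoint pairs $(Y_i,Y_i')$ of distinct blocks. Apply Lemma~\ref{lem:cover} with $X=\bigcup_iY_i$, with the attachment vertices as $Q$, and with $\La^2$ other blocks. Then $Y_i\subseteq P$ and $Y'_i\subseteq W$. We claim that $Y_i\cup Y_i'$ is a reservoir of $H$. Let $S$ be a vertex set of $H$ outside it. If at least half of $S$ consists of tasks, apply Lemma~\ref{lem:blocks} to these with $(Y_i',Y_i')$. Otherwise apply it to the points of $S$ with $(Y_i,Y_i')$. Either way we obtain $\min\{|S|,M\}$ disjoint links in $H$.

\medskip\noindent\textbf{Case 2: the pieces are bare paths.}
Embed $T'$ by Lemma~\ref{lem:forest}, so that all but $\La$ blocks lie in $W$. Let $Y$ consist of $M$ tasks and $\lceil\log^5n\rceil+1$ of these blocks, and let $S$ be a set of at most $M$ vertices of $H$ outside $Y$. If at least half of $S$ consists of tasks, pair them with distinct points of one block in $Y$. Otherwise pair the points of $S$ with distinct tasks of $Y$. By Lemma~\ref{lem:connect}, $Y$ contains at least $|S|/4$ disjoint links of $S$. Hence a union of four disjoint such sets $Y$ is a reservoir. It has size at most $\La M$, and there are enough tasks and blocks to form $2\La^{16}$ disjoint ones.
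\end{proof}

\section{Finding almost spanning hypertrees}\label{sec:almost}

\begin{proof}[Proof of Lemma~\ref{lem:forest}]
Repeatedly delete the pieces provided by Lemma~\ref{lem:pieces}. The set $Q$ survives and stays scattered, and no edge is left after $O(\Delta^2\log^2n)$ steps. Map the remaining vertices outside $Q$ injectively into $Z$, and then undo the steps in reverse order.

In each step, the images of the attachment vertices or pairs form a task family. At least $2M$ vertices of $Z$ are unused at all times. So by Lemma~\ref{lem:frame} we can embed the interiors of pieces into $Z$, one by one, until fewer than $M$ pieces remain. If they are leaf-edges, we finish by Lemma~\ref{lem:serve}, using new blocks. If they are bare paths, we apply Lemma~\ref{lem:connect} at most $t$ times, each time with new blocks and with the vertices $v_i$ taken from one further block. In total we use $O(\Delta^2\log^8n)\le\La$ blocks.
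\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Add at most $r-2$ isolated vertices so that the number of components is $1$ modulo $r-1$. Choose a vertex in each component and place a linear path on the chosen vertices. We may thus assume that $T$ is a rooted hypertree in which each vertex has at most $b=\lfloor3r\Delta\rfloor$ child vertices.

Let $q=\La^{18}M$. Take a lowest vertex with at least $q$ proper descendants in $Q$; it has at most $bq$ of them. Record the subtree rooted at this vertex and delete its proper descendants. Do this $t$ times. In reverse order we obtain subtrees $T_1,\dots,T_t$, together with a remainder $T_0$, such that $T_j$ meets $T_0\cup\dots\cup T_{j-1}$ only in its root. Embed $T_0$ by Lemma~\ref{lem:forest}.

We embed each $T_j$ in turn so that at least half of the still uncovered part $X'$ of $X$ is covered, using only vertices of $Q$ for this. After $t$ rounds all of $X$ is covered. Every application of Lemma~\ref{lem:forest} uses the unused part of $Z$ and $\La$ new blocks, and there are at most $3t+1$ applications.

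Let $x=|X'|$. If $x=0$, simply apply Lemma~\ref{lem:forest}. Otherwise let $d\ge0$ be least with $xb^{2d}\ge2m$. Then $2d+1\le\ell$ and $xb^{2d}\le\max\{x,2b^2m\}\le\La^{17}M$. Call a vertex of $T_j$ an \emph{anchor} if it has a descendant in $Q\cap V(T_j)$ exactly $2d+1$ levels below it, and fix one such descendant as its \emph{target}. There are at least $q/b^{2d+1}-1\ge300\ell x$ anchors. Make them into a rooted forest by joining each anchor to the nearest anchor above it.

\medskip\noindent\textbf{Case 1: this forest has fewer than $x$ leaves.}
Partition it into fewer than $x$ downward paths. In each, select every $(103\ell)$th anchor, counting from the top. This selects at least $x$ anchors. Given two of the paths, the top of one has no descendant on the other. Hence the selected anchors are at distance at least $102\ell$ in $T_j$ from each other and from the root. Their targets and the root therefore form a scattered set. By Lemma~\ref{lem:forest} we can embed $T_j$ with $x$ targets mapped onto $X'$.

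\medskip\noindent\textbf{Case 2: this forest has at least $x$ leaves.}
Choose $x$ leaves, so that no chosen anchor is below another. Embed $T_j$ without their proper descendants. Define a rooted hypertree $S_d$ with $b^{2d}$ \emph{tips} as follows. The hypertree $S_0$ is a single tip. To obtain $S_{i+1}$, attach $b^2$ edges to each tip of $S_i$, and let one new vertex of each new edge be a tip. By Lemma~\ref{lem:forest}, embed $2x$ disjoint copies of $S_d$, rooted at the images of the chosen anchors and at the vertices of $X'$. They use $O(b^2m)\le M$ new vertices.

We now pair copies of the first kind with copies of the second. While fewer than $x/2$ pairs have been formed, the unpaired copies of each kind have at least $m$ tips. By \ref{E1}, some edge consists of one such tip of each kind and $r-2$ unused vertices of $Z$, and we pair the two copies. This yields at least $x/2$ disjoint paths of length $2d+1$ from images of anchors to $X'$. Map the paths from these anchors to their targets onto them, and discard the rest of the copies of $S_d$. The edges of $T_j$ not yet embedded form a hyperforest with one embedded vertex in each component, so Lemma~\ref{lem:forest} completes the round.
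\end{proof}

\section{Finding a perfect matching}\label{sec:matching}
\subsection{Sensitivity functions}
Let $U$ be a set of size at most $n$. For $x\in\ZZ^U$ let $|x|=\sum_u|x_u|$, and let $\one_f$ be the indicator vector of $f\subseteq U$. For $j\in\ZZ$ put $h(j)=\kappa/\cosh(j/\La^2)$, where $0<\kappa\le1$ is chosen so that $\sum_jh(j)^2=1$. For $N\in\ZZ^U$ put $h(N)=\prod_uh(N_u)$. Then $h^2$ is a probability distribution on $\ZZ^U$, and
\begin{equation}\label{eq:smooth}
h(N+x)\le e^{|x|/\La^2}h(N).
\end{equation}
A \emph{sensitivity function} is a function on $\ZZ^U$ of the form
\[
\psi(x)=\sum_{\sigma}w_\sigma\sum_{N\in\ZZ^U}h(N)h(N+x)\,\one[\sigma(N)\ne\sigma(N+x)],
\]
where $\sigma$ runs over finitely many functions $\ZZ^U\to\{-1,1\}$, $w_\sigma\ge0$ and $\sum_\sigma w_\sigma\le\La$. We have $\psi(-x)=\psi(x)$, and $\psi\le\La$ by the Cauchy--Schwarz inequality. If $\sigma$ differs at the ends of a walk, then it changes in some step. Together with \eqref{eq:smooth}, this gives
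\begin{equation}\label{eq:triangle}
\psi\Big(\sum_ix_i\Big)\le2\sum_i\psi(x_i)\qquad\text{whenever }\sum_i|x_i|\le\La^2/2.
\end{equation}
The following lemma is proved in Section~\ref{sec:fourier}.

\begin{lemma}\label{lem:fourier}
Let $\psi$ be a sensitivity function, $J$ a frame and $\eps\ge1/n$. For $v\in V(J)$ let $x_v\in\ZZ^U$ with $|x_v|\le2\log^2n$. Suppose that $\psi(\sum_{v\in e}x_v)\le\eps$ for every edge $e$ of $J$. Then there is $J_1'\subseteq J_1$ with $|J_1'|\ge|J_1|-m$ such that $\psi(x_u-x_v)\le2r\La\eps$ for all $u,v\in J_1'$.
\end{lemma}

\subsection{Absorption}
Let $H$ be as in Lemma~\ref{lem:matching} and put $R=k+1$. The \emph{charge} of $A\subseteq V(H)$ is $|A\cap W|-k|A\cap P|$. We call $A$ \emph{balanced} if its charge is $0$, and \emph{matchable} if $H[A]$ has a perfect matching. Edges are balanced, a link of a task has charge $k$, and a link of a point has charge $-1$. Every reservoir contains $M$ disjoint links of a set of points, and hence at least $M$ tasks and $M$ points.

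\begin{lemma}\label{lem:absorb}
Let $\Gamma\subseteq V(H)$ be a balanced set containing $\La^{16}$ of the reservoirs and at least $\La^{18}M$ tasks. Let $\omega$ be a random balanced subset of $V(H)\setminus\Gamma$, with any distribution. Then there is a balanced set $A\subseteq\Gamma$ such that $A\cup\omega$ is matchable with probability at least $2/3$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:matching}]
Partition $V(H)$ into two sets $\Gamma,\Gamma'$, both as in Lemma~\ref{lem:absorb}. By that lemma and von Neumann's minimax theorem, there is a random balanced set $A\subseteq\Gamma$ such that, for every fixed balanced $\omega\subseteq\Gamma'$, the set $A\cup\omega$ is matchable with probability at least $2/3$. Independently take such a random set $A'\subseteq\Gamma'$. With probability at least $1/3$, both $A\cup(\Gamma'\setminus A')$ and $A'\cup(\Gamma\setminus A)$ are matchable. These two sets partition $V(H)$.
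\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
Let $I$ be least with $\La^I\ge2M$, so $I\le\log n$ and $\La^I\le2\La M$. Choose the following disjoint subsets of $\Gamma$.
\begin{proplist}
\item A balanced set $B$ with $|B|<\La^3M$ that contains $\La$ reservoirs.
\item Sets $U_1,\dots,U_{I+1}$, each a union of $\La^9$ reservoirs. Their union $U$ has size at most $\La^{11}M$.
\item\label{G3} A link $L_{u,j}$ of $u$, for every $u\in U$ and every integer $j$ with $|j|\le\La^3$.
\item A set $P_0$ of $\La^{17}M$ tasks, and an ordered list of $3k\La^{17}M$ \emph{spare} points.
\end{proplist}
To obtain $B$, pad $\La$ reservoirs with vertices lying in no reservoir. To obtain \ref{G3}, apply Lemma~\ref{lem:serve} at most $3\La^{14}$ times, which uses at most $\La^{15}$ reservoirs.

For $X\subseteq U$ and $N\in\ZZ^U$, the set
\[
B\cup P_0\cup X\cup\bigcup\{L_{u,j}: u\in U,\ j\le N_u\}
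\]
has charge between $-2k\La^{17}M$ and $0$. For $a\in\{0,\dots,k\}$, add to it the initial segment of spare points that makes its charge equal to $a$, and call the result $A_a(X,N)$. Define
\[
z_a(X,N)=\min\{|Z|: Z\subseteq B\text{ and }(A_a(X,N)\cup\omega)\setminus Z\text{ is matchable}\}.
\]
We suppress the dependence on $\omega$. To see that such a set $Z$ exists, take a maximal matching in $(A_a(X,N)\cup\omega)\setminus B$. The uncovered set has charge $a$ and contains no edge, so it has fewer than $M$ tasks by Lemma~\ref{lem:frame}. It thus has at most $RM$ vertices, and $R$ applications of Lemma~\ref{lem:serve} cover it using $B$.

Let $F_a=\log(1+z_a)$, let $F=(F_0,\dots,F_k)$, and let $\|\cdot\|$ be the $\ell^1$-norm, so $\|F\|\le R\log n$. In all probabilities and expectations below, $N$ has distribution $h^2$ and is independent of $\omega$. Put
\[
\eps_i=\La^{-i-5}\quad\text{and}\quad\rho_i=\La^{-i-3}\qquad(1\le i\le I+1),
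\]
and note that $\eps_{I+1}\ge1/n$.

\medskip\noindent\textbf{The greedy process.}
Let $g(X,c)=\E\|F(X,c+N)\|$, and start from $(X,c)=(\emptyset,0)$. Vertices of $U\setminus X$ are called \emph{fresh}. Let $f$ be a non-empty set of at most $R$ fresh vertices. Its \emph{level} is the least $i$ with $f\cap U_i\ne\emptyset$. A \emph{move} replaces $(X,c)$ by $(X\cup f,c+\one_f)$ or, provided that $f$ is an edge of $H$, by $(X\cup f,c)$. Make moves for as long as some move lowers $g$ by at least $\eps_i$, where $i$ is the level of its set $f$. From now on, $(X,c)$ is the final state. Every move that met $U_i$ lowered $g$ by at least $\eps_i$, so
\begin{equation}\label{eq:used}
|X\cap U_i|\le R^2\log n/\eps_i\le\La^{i+6}.
\end{equation}

A move of the second kind adds the edge $f$ to each set $A_a$. A move of the first kind adds the disjoint edges $\{u\}\cup L_{u,N_u+1}$ with $u\in f$, unless $|N_u|\ge\La^3$ for some $u\in f$, which has probability at most $n^{-10}$. Adding edges changes neither the charge nor the spare points used, and cannot increase any $z_a$. As the process has stopped, every set $f$ of level $i$ satisfies
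\begin{align}
\E\|F(X\cup f,c+N+\one_f)-F(X,c+N)\|&\le2\eps_i,\label{eq:star}\\
\E\|F(X\cup f,c+N)-F(X,c+N)\|&\le\eps_i\qquad\text{if $f$ is an edge.}\label{eq:edge}
\end{align}

Abbreviate $F(N)=F(X,c+N)$ and $z_a(N)=z_a(X,c+N)$, and define
\[
\psi(x)=\E_\omega\sum_{N\in\ZZ^U}h(N)h(N+x)\|F(N+x)-F(N)\|.
\]
Since $F_a=\sum_{j=1}^{|B|}\log(1+1/j)\one[z_a\ge j]$, this is a sensitivity function. All shifts below have $|x|\le\La$. By \eqref{eq:smooth}, replacing $N$ by $N+x$ then changes the expectation of a non-negative variable by a factor of at most $2$, and
\begin{equation}\label{eq:compare}
\psi(x)/2\le\E\|F(N+x'+x)-F(N+x')\|\le2\psi(x)\qquad(|x|,|x'|\le\La).
\end{equation}
Combining \eqref{eq:star} with \eqref{eq:edge} shifted by $\one_f$, we obtain
\begin{equation}\label{eq:psiedge}
\psi(\one_e)\le8\eps_i\qquad\text{for every edge $e\subseteq U\setminus X$ of level $i$.}
\end{equation}

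\noindent\textbf{Exchanging vertices.}
By \eqref{eq:used}, $U_{I+1}$ contains at least $4M$ fresh tasks and $4M$ fresh points. Apply Lemma~\ref{lem:frame} to sets of these with $|P'|=|W'|=M$ and $|W''|=3M$. Then apply Lemma~\ref{lem:fourier} with $x_v=\one_{\lambda(v)}$ and $\eps=8\eps_{I+1}$. We obtain a set $W^*$ of $2M$ fresh points of $U_{I+1}$ with $\psi(\one_u-\one_v)\le16r\rho_{I+1}/\La$ for all $u,v\in W^*$. Fix $w_*\in W^*$. By Lemma~\ref{lem:frame}, at least $M$ fresh tasks $p\in U_{I+1}$ have a link in $W^*$. For each of them, \eqref{eq:triangle} and \eqref{eq:psiedge} give $\psi(\one_p+k\one_{w_*})=O(k\rho_{I+1}/\La)$. Fix one such task $p_*$ and put
\[
y=\one_{p_*}+k\one_{w_*},\qquad\text{so that}\qquad\psi(y)\le\rho_{I+1}.
\]
For a vertex $u$, let $\bar u=p_*$ if $u$ is a task and $\bar u=w_*$ if $u$ is a point. Call $u\in U_i$ \emph{good} if it is fresh and $\psi(\one_u-\one_{\bar u})\le\rho_i$. Call a link good if all its vertices are good. We have shown that $U_{I+1}$ contains $M$ good tasks and $2M$ good points.

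\begin{claim}\label{cl:good}
For $0\le i\le I$, fewer than $\La^i$ vertices outside $U_{i+1}$ have no good link in $U_{i+1}$.
\end{claim}
\begin{proof}
For $i=I$ this follows from Lemma~\ref{lem:frame}. Suppose that it holds for some $i\ge1$. Let $u\in U_i$ be fresh with a good link $f\subseteq U_{i+1}$, and let $e=f\cup\{u\}$. Then
\[
\one_u-\one_{\bar u}=\one_e-y-\sum_{v\in f}(\one_v-\one_{\bar v}),
\]
so $\psi(\one_u-\one_{\bar u})\le2(8\eps_i+R\rho_{i+1})\le\rho_i$ and $u$ is good. By \eqref{eq:used}, at most $\La^i+\La^{i+6}$ vertices of $U_i$ are therefore not good. Since $\La^{i-1}<2M$, every set of $\La^{i-1}$ vertices outside $U_i$ has at least $\La^{i+8}/2$ disjoint links in $U_i$. One of these is good, which proves the claim for $i-1$.
\end{proof}

By the case $i=0$, every $b\in B$ has a good link in $U_1$. Choose a good link $f_b\subseteq U_{i(b)}$ of $b$ with $i(b)$ as large as possible. For $i\le I$, fewer than $\La^i$ vertices $b$ have $i(b)=i$. Hence
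\begin{equation}\label{eq:sum}
\sum_{b\in B}\rho_{i(b)}\le I\La^{-3}+|B|\La^{-I-4}\le1/\La.
\end{equation}

\noindent\textbf{No vertex is missed.}
Let $B_0=B\cap P$ and $y_0=y-\one_{p_*}$. For $1\le a\le k$, let $B_a=B\cap W$ and $y_a=y-\one_{w_*}$. Read the index $a-1$ modulo $R$, and let $\mathcal E_a$ be the event that
\[
1\le z_a(N)\le z_{a-1}(N-y_a).
\]

\begin{claim}\label{cl:gain}
$\PP(\mathcal E_a)\le8R^2/\La$ for every $a$.
\end{claim}
\begin{proof}
Let $b\in B_a$. As $f_b$ is good, $\psi(\one_{f_b}-y_a)\le2k\rho_{i(b)}$. By \eqref{eq:star} shifted by $-\one_{f_b}$, and by \eqref{eq:compare}, the variable
\[
Q_b=\big|F_{a-1}(X\cup f_b,c+N)-F_{a-1}(N-y_a)\big|
\]
satisfies $\E Q_b\le4\eps_{i(b)}+4k\rho_{i(b)}\le4R\rho_{i(b)}$.

Suppose that $\mathcal E_a$ occurs. Write $z=z_a(N)$, and let $Z\subseteq B$ attain this minimum. The set $Z$ has charge $a$, so $|Z\cap B_a|\ge z/R$. Let $b\in Z\cap B_a$. Comparing charges shows that $A_{a-1}(X\cup f_b,c+N)=A_a(X,c+N)\cup f_b$. Adding the edge $f_b\cup\{b\}$ to the matching gives $z_{a-1}(X\cup f_b,c+N)\le z-1$. Hence $Q_b\ge\log(1+z)-\log z\ge1/(2z)$. Thus $\sum_{b\in B_a}Q_b\ge1/(2R)$ on $\mathcal E_a$, and the claim follows from \eqref{eq:sum} and Markov's inequality.
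\end{proof}

For $a\ge1$ we always have $z_a\ge1$, because matchable sets are balanced. Apply Claim~\ref{cl:gain} for $a=0,k,k-1,\dots,1$ in turn, each time with $N$ shifted by the negatives of the preceding vectors $y_a$. Note that $\sum_ay_a=ky$. Outside an event of probability at most $16R^3/\La$, the inequality $z_0(N)\ge1$ implies
\[
z_0(N)>z_k(N-y_0)>z_{k-1}(N-y_0-y_k)>\dots>z_0(N-ky).
\]
Distinct values of $F_0$ differ by at least $1/(1+|B|)$. So by \eqref{eq:compare} and \eqref{eq:triangle},
\[
\PP\big(z_0(N)\ne z_0(N-ky)\big)\le2(1+|B|)\psi(ky)\le4k\La^3M\rho_{I+1}\le2k/\La.
\]
It follows that $\PP(z_0(N)\ge1)\le1/3$. By averaging, $A=A_0(X,c+N)$ has the required property for some value of $N$.
\end{proof}

\section{Finding a hole}\label{sec:fourier}
It remains to prove Lemma~\ref{lem:fourier}. We identify $\mathbb T=\mathbb R/2\pi\ZZ$ with $(-\pi,\pi]$. For $\theta\in\mathbb T^U$ and $x\in\ZZ^U$, write $\theta(x)=\sum_ux_u\theta_u\in\mathbb T$.

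Let $\chi$ be the convolution of $\one_{[-3/4,3/4]}$ with the uniform densities on all the intervals $[-1/(8i^2),1/(8i^2)]$, $i\ge1$. Then $\chi\colon\mathbb R\to[0,1]$ is smooth and even, equals $1$ on $[-1/2,1/2]$, and vanishes outside $[-1,1]$. Its Fourier transform satisfies
\begin{equation}\label{eq:decay}
|\widehat\chi(\xi)|\le\tfrac32\prod_{i\ge1}\min\{1,8i^2/|\xi|\}\le3\cdot2^{-\sqrt{|\xi|}/4}.
\end{equation}
We first represent $\psi$ by a measure on $\mathbb T^U$. The values of $\psi$ that matter are close to $1/n$, so the errors must be essentially multiplicative.

\begin{lemma}\label{lem:measure}
For every sensitivity function $\psi$ there is a finite measure $\mu$ on $\mathbb T^U$, invariant under $\theta\mapsto-\theta$, such that for $|x|\le\La^{1/10}$ and $1/(2r\La)\le\delta\le1/\La$ we have
\begin{align}
\mu\big(|\theta(x)|\ge\delta\big)&=O\big(\La^{3/2}\psi(x)+n^{-10}\big),\label{eq:tail}\\
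\int\big(1-\cos\theta(x)\big)\big(1-\chi(\theta(x)/\delta)\big)\,d\mu&=\psi(x)+O\big(\La^{-1/2}\psi(x)+n^{-10}\big).\label{eq:repr}
\end{align}
\end{lemma}
\begin{proof}
With $d\theta$ denoting Haar probability measure, let
\[
d\mu=\tfrac12\sum_\sigma w_\sigma|\widehat{\sigma h}(\theta)|^2\,d\theta\qquad\text{and}\qquad d\mu_0=\tfrac12\sum_\sigma w_\sigma|\widehat h(\theta)|^2\,d\theta.
\]
Both measures are symmetric. By Parseval's identity they have the same total mass, which is at most $\La$, and
\begin{equation}\label{eq:parseval}
\int\cos\theta(x')\,d(\mu_0-\mu)=\psi(x')\qquad\text{for all }x'\in\ZZ^U.
\end{equation}

The measure $\mu_0$ is a multiple of a product measure. In one coordinate, Poisson summation gives
\[
\widehat h(s)=\kappa\pi\La^2\sum_{j\in\ZZ}\frac1{\cosh(\pi\La^2(s+2\pi j)/2)}=O\big(\La^2e^{-\La^2|s|}\big)\qquad(|s|\le\pi).
\]
So, outside a set of $\mu_0$-measure at most $n^{-10}$, every coordinate has $|\theta_u|\le\La^{-3/2}$, and hence $|\theta(x)|<\delta/2$. Define $\phi_1(s)=\chi(s/\delta)$ and $\phi_2(s)=(1-\cos s)\phi_1(s)$ on $\mathbb T$. We have shown that
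\begin{equation}\label{eq:vacuum}
\int\big(1-\phi_1(\theta(x))\big)\,d\mu_0\le n^{-10}.
\end{equation}

Let $\phi\in\{\phi_1,\phi_2\}$. By \eqref{eq:decay}, the Fourier coefficients $\widehat\phi(j)$ with $|j|>\La^{3/2}$ have absolute sum at most $n^{-11}$. For the other $j$, \eqref{eq:triangle} gives $\psi(jx)\le2|j|\psi(x)$. Also $\sum_j|j\widehat\phi(j)|=O(\|\phi''\|_2)$ by the Cauchy--Schwarz inequality. As $\phi$ is even, \eqref{eq:parseval} yields
\begin{equation}\label{eq:test}
\int\phi(\theta(x))\,d(\mu_0-\mu)=\sum_j\widehat\phi(j)\psi(jx)=O\big(\|\phi''\|_2\,\psi(x)+n^{-10}\big).
\end{equation}
Both functions are supported on $[-\delta,\delta]$, where $\phi_1''=O(\delta^{-2})$ and $\phi_2''=O(1)$. Thus $\|\phi_1''\|_2=O(\La^{3/2})$ and $\|\phi_2''\|_2=O(\La^{-1/2})$. With all functions evaluated at $\theta(x)$, we have
\begin{align*}
\int(1-\phi_1)\,d\mu&=\int(1-\phi_1)\,d\mu_0+\int\phi_1\,d(\mu_0-\mu),\\
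\int(1-\cos)(1-\phi_1)\,d\mu&=\psi(x)+\int(1-\cos)(1-\phi_1)\,d\mu_0+\int\phi_2\,d(\mu_0-\mu).
\end{align*}
Now \eqref{eq:vacuum} and \eqref{eq:test} give \eqref{eq:tail} and \eqref{eq:repr}.
\end{proof}

The next proof passes from $\psi$ to random phases with characteristic function close to $e^{-\psi/\rho}$. This is an approximate form of a classical construction of Schoenberg~\cite{Schoenberg}.

\begin{proof}[Proof of Lemma~\ref{lem:fourier}]
The \emph{diameter} of a subset of a part of $J$ is the maximum of $\psi(x_u-x_v)$ over its pairs $u,v$. For each $i$, let $A_i$ be an $m$-subset of $J_i$ of least diameter, and let $\rho$ be the largest of these $r$ diameters. Let $J_i'$ consist of the vertices of $J_i$ that lie in an edge whose other vertices belong to the sets $A_j$, $j\ne i$. By \ref{F2}, $|J_i\setminus J_i'|<m$. Subtracting two such edges and using \eqref{eq:triangle}, we see that $J_i'$ has diameter at most $4\eps+2(r-1)\rho$. This proves the lemma if $\rho\le\La\eps$. We assume that $\rho>\La\eps$ and find sets violating \ref{F2}.

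Fix an edge $(o_1,\dots,o_r)$ in $\mathcal T=J_1'\times\dots\times J_r'$. Put $\xi_v=x_v-x_{o_i}$ for $v\in J_i'$, and $\xi_\tau=\sum_{v\in\tau}\xi_v$ for $\tau\in\mathcal T$. Then $\psi(\xi_v)$ and $\psi(\xi_\tau)$ are $O(\rho)$. Moreover, the following hold.
\begin{proplist}
\item\label{T1} If $\tau$ is an edge, then $\psi(\xi_\tau)\le4\eps\le4\rho/\La$.
\item\label{T2} At least half of the tuples $\tau\in\mathcal T$ satisfy $\psi(\xi_\tau)\ge\rho/4$.
\end{proplist}
For \ref{T2}, take $i$ such that $A_i$ has diameter $\rho$, and fix all entries of $\tau$ except the $i$th. The choices of this entry with $\psi(\xi_\tau)<\rho/4$ form a set of diameter less than $\rho$, so there are fewer than $m$ of them.

\medskip\noindent\textbf{Random phases.}
Let $\mu$ be as in Lemma~\ref{lem:measure}. For $\theta\in\mathbb T^U$, let $\widetilde\theta_v=\theta(\xi_v)$ if $|\theta(\xi_v)|\ge1/(2r\La)$, and $\widetilde\theta_v=0$ otherwise. For $\tau\in\mathcal T$, consider the two functions
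\[
a(\theta)=\Big(1-\cos\sum_{v\in\tau}\widetilde\theta_v\Big)^{1/2},\qquad
b(\theta)=\big(1-\cos\theta(\xi_\tau)\big)^{1/2}\big(1-\chi(\La\theta(\xi_\tau))\big)^{1/2}.
\]
Since $(1-\cos s)^{1/2}$ is $1$-Lipschitz, $|a-b|\le2/\La$ everywhere. Both functions vanish when $\widetilde\theta_v=0$ for all $v\in\tau$. By \eqref{eq:tail}, the remaining $\theta$ have measure $O(\La^{3/2}\rho)$, so $\int(a-b)^2\,d\mu=O(\La^{-1/2}\rho)$. By \eqref{eq:repr}, $\int b^2\,d\mu=\psi(\xi_\tau)+O(\La^{-1/2}\rho)$. In both estimates the terms $n^{-10}$ are negligible because $\rho\ge1/n$. The Cauchy--Schwarz inequality now gives
\[
\int a^2\,d\mu=\psi(\xi_\tau)+O(\La^{-1/4}\rho).
\]

Take a Poisson point process on $\mathbb T^U$ with intensity $\mu/\rho$. Let $\Theta_v\in\mathbb T$ be the sum of $\widetilde\theta_v$ over its points $\theta$, and let $\Theta_\tau=\sum_{v\in\tau}\Theta_v$. As $\mu$ is symmetric, the formula for the characteristic function of a compound Poisson variable gives
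\[
\E\cos\Theta_\tau=\exp\Big(-\frac1\rho\int a^2\,d\mu\Big)=\exp\Big(-\frac{\psi(\xi_\tau)}\rho+O(\La^{-1/4})\Big).
\]
If $\tau$ is an edge, then \ref{T1} and Markov's inequality give $\PP(|\Theta_\tau|\ge0.2)\le\La^{-1/5}$. If $\tau$ is as in \ref{T2}, then $\E(1-\cos\Theta_\tau)\ge1-e^{-1/5}>0.18$. As $1-\cos0.4<0.08$, this gives $\PP(|\Theta_\tau|\ge0.4)\ge1/20$.

\medskip\noindent\textbf{Repetition.}
Let $\gamma=1/(20(32r)^r)$ and let $j$ be the largest integer with $\gamma^j\ge\La^{-1/2}$, so $j=\Omega(\log\La)$. Take $j$ independent copies of $(\Theta_v)$. Let $\mathsf X$ be the proportion of $\tau\in\mathcal T$ with $|\Theta_\tau|\ge0.4$ in every copy. Let $\mathsf Y$ be the number of edges $\tau\in\mathcal T$ with $|\Theta_\tau|\ge0.2$ in every copy. Then $\E\mathsf X\ge20^{-j}/2$. By \ref{F1} and $1/K_0\ll1/r$,
\[
\E\mathsf Y/m\le\exp\big((\log\La)^2/K_0\big)\La^{-j/5}\le1/\La\le20^{-j}/4.
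\]
Fix an outcome with $\mathsf X-\mathsf Y/m\ge20^{-j}/4$. Then $\mathsf X\ge20^{-j}/4$ and $\mathsf Y<m$.

Cut $\mathbb T$ into $32r$ equal arcs, each shorter than $0.2/r$. Classify the vertices of each $J_i'$ by the arcs containing their $j$ phases. This partitions $\mathcal T$ into at most $(32r)^{rj}$ boxes. Some box $X_1\times\dots\times X_r$ contains at least $\gamma^j|\mathcal T|/4$ of the tuples counted by $\mathsf X$. Hence $|X_i|\ge\La^{-1/2}|J_i'|/4\ge2m$ for all $i$. Every tuple in this box has $|\Theta_\tau|\ge0.2$ in every copy, so the box contains at most $\mathsf Y<m$ edges. Deleting their vertices from $X_1$ leaves sets of size at least $m$ that span no edge. This contradicts \ref{F2}.
\end{proof}

\end{document}
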